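\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\BP}{\mathbb P}
\newcommand{\Gl}{{\rm Gl}}

\title[Rigidity of cyclic coverings]
{Rigidity of cyclic coverings and the Fermat hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viehweg and Zuo proved that the $d$-fold cyclic coverings of $\BP^{n-1}$
form a rigid sub-stack of the moduli stack of hypersurfaces of degree
$d\geq n+1$ in $\BP^n$. We give a short proof, uniform in $d$. By the theorem
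of the fixed part, a deformation forces two operators on the cohomology to
commute. On the Fermat hypersurface these are multiplication and division by
monomials, and they do not commute.

The same argument bounds sharply the deformations of iterated coverings. We
also give short proofs of the theorems of Viehweg and Zuo on the length of the
Griffiths-Yukawa coupling, on product families, and on quintic threefolds with
complex multiplication.
\end{abstract}
\maketitle

\section*{Introduction}

Fix $n\geq 3$ and $d\geq n+1$. We write $\sM_{d,n}$ for the stack of smooth
complex hypersurfaces of degree $d$ in $\BP^n$, and $M_{d,n}$ for its coarse
moduli scheme. For $1\leq\nu\leq n-1$ the sub-stack $\sM^{(\nu)}_{d,n}$ of
$\nu$ times iterated cyclic coverings consists of the families
$$
\{f+y_1^d+\cdots+y_\nu^d=0\}\subset\BP(\sE\oplus\sO_S^{\oplus\nu}),
$$
where $\sE$ is locally free of rank $n+1-\nu$ on $S$ and $f$ is a section of
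$S^d(\sE)$. Its image in $M_{d,n}$ is $M^{(\nu)}_{d,n}$.

The bases $S$ and $T$ will be connected quasi-projective manifolds. A family
$g:\sZ\to S$ in $\sM_{d,n}(S)$ \emph{dominates} a subset $M\subset M_{d,n}$ if
$M$ and the image of $S$ have the same Zariski closure. A \emph{deformation} of
$g$ is a family in $\sM_{d,n}(S\times T)$ which restricts to $g$ over
$S\times\{t_0\}$, for some $t_0\in T$. We call $g$ \emph{rigid} if for every
deformation the morphism $S\times T\to M_{d,n}$ factors through $S$. In
particular this morphism is never generically finite when $\dim T>0$.

The purpose of this note is a simple proof of the rigidity theorem of Viehweg
and Zuo (\cite{VZ1}, Theorem 0.2).

\begin{theorem}\label{rigid}
Every family dominating $M^{(1)}_{d,n}$ is rigid. In particular this holds for
every universal family for $\sM^{(1)}_{d,n}$.
\end{theorem}

The proof in \cite{VZ1}, the only one of the full statement known to us, has
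two cases. For $d\geq 2n$ it applies a rigidity criterion for families with
non-zero Griffiths-Yukawa coupling. For $d<2n$ the coupling vanishes. There the
authors show that certain eigenspaces of the covering group are irreducible
local systems, by means of semi-stable models of Lefschetz pencils, Simpson's
correspondence and Deligne's monodromy theorem, and they compare the result
with a tensor product decomposition over $S\times T$. For Calabi-Yau families,
hence for $d=n+1$, there is also a recent criterion of Sun, Yu and Zuo
\cite{SYZ}, which combines that decomposition with vanishing cycles and limit
mixed Hodge structures.

The proof below has no case distinction, and it uses neither singular fibres
nor any information on monodromy groups. From Hodge theory it takes only
Griffiths' residue description of the cohomology and the theorem of the fixed
part. The latter implies that the complex conjugate of the Higgs field in a
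direction of $T$ commutes with the Higgs field in all directions of $S$. This
is a linear condition on a Kodaira-Spencer class, so by semicontinuity it may
be tested on the Fermat hypersurface. There it becomes a question on the
divisibility of monomials.

The first step is not new. Deformations of period maps give flat endomorphisms
of type $(-1,1)$ by Faltings \cite{Fa} and Peters (\cite{Pe}, Theorem 3.2), and
Liu, Todorov, Yau and Zuo \cite{LTYZ} derive from this the rigidity of families
whose coupling has maximal length. We include the few lines of proof.
Specializing to the Fermat hypersurface is a standard device for infinitesimal
variations of Hodge structures (see \cite{Mo}, for example). Our contribution
is the observation that the commutation relation at this one point already
decides the question (Lemma \ref{fermat}).

At no extra cost one gets more. Divide the variables $x_0,\ldots,x_n$ into
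blocks, and let $L$ be the space of forms of degree $d$ spanned by the
monomials whose variables lie in a single block. Let $M_L\subset M_{d,n}$ be
the set of smooth hypersurfaces with an equation in $L$. Thus $M^{(\nu)}_{d,n}$
corresponds to one block of size $n+1-\nu$ and $\nu$ blocks of size one.

\begin{theorem}\label{bound}
Assume that exactly $\nu$ blocks have size one, and that $g:\sZ\to S$ dominates
$M_L$. Then for every deformation of $g$ and every $s\in S$ the image of
$\{s\}\times T$ in $M_{d,n}$ has dimension at most
$$
\delta(\nu)=\binom{d+\nu-1}{d}-\nu^2.
$$
In particular $g$ is rigid if $\nu\leq 1$, since $\delta(0)=\delta(1)=0$.
\end{theorem}

Theorems \ref{rigid} and \ref{bound} are proved in Sections \ref{jacobian} to
\ref{rigidity}. The last two sections reprove the three other theorems of the
introduction of \cite{VZ1}, numbered 0.1, 0.3 and 0.4 there. The length
$\varsigma(g)$ of the Griffiths-Yukawa coupling is the largest $k$ for which
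the $k$-th iterate of the Higgs field of $g$ is non-zero on the Hodge bundle
of type $(n-1,0)$.

\begin{theorem}\label{others} Let $1\leq\nu\leq n-1$.
\begin{enumerate}
\item[(a)] If $g$ dominates $M^{(\nu)}_{d,n}$, then $\varsigma(g)=n-\nu$ for
$\nu>n-[\frac d2]$, and $\varsigma(g)=n-\nu-1$ for $\nu\leq n-[\frac d2]$.
\item[(b)] There is a manifold $T$ of dimension $d-3$ with the following
property. Every family in $\sM^{(\nu)}_{d,n}(S)$ with $S\to M_{d,n}$
generically finite has a deformation over $S\times T^{r}$, for
$r=[\frac\nu2]$, with $S\times T^{r}\to M_{d,n}$ generically finite.
\item[(c)] The morphism $M_{5,1}\times M_{5,1}\to M_{5,4}$ given by
$$
(f_1,f_2)\longmapsto f_1(x_0,x_1)+f_2(x_2,x_3)+x_4^5
$$
is finite, every family dominating its image $M$ is rigid, and the threefolds
with complex multiplication are dense in $M$.
\end{enumerate}
\end{theorem}

No result of \cite{VZ1} is used in the proofs.

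\section{Split equations and the Jacobian ring}\label{jacobian}

In this section $n\geq 2$ and $d\geq 3$ suffice. Let
$U\subset\C[x_0,\ldots,x_n]_d$ be the affine open set of forms $F$ defining a
smooth hypersurface $X_F$. The group $\Gl_{n+1}$ acts on $U$ with finite
stabilizers and with geometric quotient $M_{d,n}$ (\cite{MFK}, Chapter 4,
\S 2). Let $J(F)$ be the ideal of the partial derivatives, and
$$
R(F)=\C[x_0,\ldots,x_n]/J(F).
$$
This is a complete intersection with Hilbert series
$(1+t+\cdots+t^{d-2})^{n+1}$, so the graded pieces $R_k(F)$ form vector bundles
on $U$.

A family over a manifold $Y$ is Zariski locally given by an equation
$F_y\in U$. Its Kodaira-Spencer map is
$$
\kappa:T_yY\longrightarrow R_d(F_y),\qquad v\longmapsto\partial_vF_y.
$$
Since $J(F)_d$ is the tangent space to the orbit of $F$, the generic rank of
$\kappa$ is the dimension of the image of $Y$ in $M_{d,n}$.

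For a variation of Hodge structures with flat connection $\nabla$, let $\pi^p$
be the $C^\infty$ projector onto the Hodge component with first index $p$. The
Higgs field in the direction of a holomorphic tangent vector $v$ is the
endomorphism
\begin{equation}\label{higgs}
\theta_v=\sum_p\pi^{p-1}\circ\nabla_v\circ\pi^p .
\end{equation}
The conjugate of an endomorphism $\varphi$ is defined by
$\overline\varphi(e)=\overline{\varphi(\overline e)}$.

Put $H(F)=H^{n-1}(X_F,\C)_{\rm prim}$ and
$\Omega=\sum(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots
\wedge dx_n$.

\begin{theorem}[Griffiths \cite{Gr}, see \cite{Vo}, Chapter 6]\label{griffiths}
Sending a form $a$ to the component of type $(n-1-q,q)$ of
$(-1)^qq!\,{\rm Res}(a\Omega/F^{q+1})$ defines an isomorphism
$$
\bigoplus_{q=0}^{n-1}R_{(q+1)d-n-1}(F)\simeq H(F).
$$
For $\xi\in R_d(F)$ let $\theta(\xi)$ be the endomorphism of $H(F)$ given by
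multiplication with $\xi$. Then in every family $\theta_v=\theta(\kappa(v))$.
\end{theorem}

The next lemma just rephrases dominance in terms of equations.

\begin{lemma}\label{general}
Let $g:\sZ\to S$ dominate $M_L$. There is a dense Zariski open subset
$L'\subset L\cap U$ such that each $F\in L'$ is the equation of a fibre
$g^{-1}(s)$ for which $\kappa(T_sS)$ is the image of $L$ in $R_d(F)$.
\end{lemma}

\begin{proof}
Shrink $S$ so that $g$ has an equation $F_s$. The generic points of $S$ and of
$L$ have the same image in $M_{d,n}$. Hence some irreducible component of
$$
\{(s,\gamma)\in S\times\Gl_{n+1};\ \gamma F_s\in L\}
$$
dominates both $S$ and $L$. On a dense open subset of this component both maps
are submersions. Take for $L'$ its image in $L$, and differentiate
$F=\gamma F_s$. The derivative of $\gamma$ contributes only elements of $J(F)$.
\end{proof}

\section{Variations of Hodge structures over a product}\label{product}

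We need the theorem of the fixed part.

\begin{theorem}[Schmid \cite{Sch}, Theorem 7.22]\label{fixed}
For a polarized $\Z$-variation of Hodge structures on a quasi-projective
manifold, the Hodge components of a global flat section are flat.
\end{theorem}

\begin{lemma}[cf.\ \cite{Fa}, \cite{Pe}]\label{commute}
Let $\V$ be a polarized $\Z$-variation of Hodge structures on $S\times T$,
where $S$ is quasi-projective and $T$ may be any complex manifold. If $v$ and
$w$ are tangent vectors at the same point, in the direction of $S$ and of $T$
respectively, then
$$
[\,\overline{\theta_w},\theta_v]=0 .
$$
\end{lemma}

\begin{proof}
We may assume that $T$ is a disc and that $w=\partial/\partial t$ at $t=0$.
Parallel transport identifies the local systems underlying the variations
$\V_t=\V|_{S\times\{t\}}$. Their Hodge projectors $\pi^p_t$ depend smoothly on
$t$. The identity is a flat section of ${\rm Hom}(\V_t,\V_0)$, so by Theorem
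\ref{fixed} its component of type $(-1,1)$,
$$
u_t=\sum_p\pi_0^{p-1}\pi_t^p ,
$$
is flat on $S$ for each $t$. Hence $\partial u_t/\partial t|_{t=0}$ is flat on
$S$, and by (\ref{higgs}) this derivative is $\theta_w$.

As $\nabla$ is real, $\varphi=\overline{\theta_w}$ is flat as well, so it
commutes with $\nabla_v$. It is of type $(1,-1)$, so
$\varphi\pi^p=\pi^{p+1}\varphi$. By (\ref{higgs}) it commutes with $\theta_v$.
\end{proof}

\section{The Fermat hypersurface and rigidity}\label{rigidity}

For $F\in U$ consider the complex vector space
$$
K(F)=\{\xi\in R_d(F);\ [\,\overline{\theta(\xi)},\theta(\eta)]=0
\mbox{ for all }\eta\in L\}.
$$

\begin{lemma}\label{fermat}
For $F_0=x_0^d+\cdots+x_n^d$ the space $K(F_0)$ is spanned by monomials in the
$\nu$ variables which form blocks of size one. In particular
$\dim K(F_0)\leq\delta(\nu)$.
\end{lemma}

\begin{proof}
The monomials dividing $\sigma=(x_0\cdots x_n)^{d-2}$ are a basis of $R(F_0)$,
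and all other monomials vanish in this ring. By Theorem \ref{griffiths} the
divisors $m$ of $\sigma$ with $\deg m\equiv-n-1\pmod d$ give a basis $e_m$ of
$H(F_0)$.

The diagonal group $G=\mu_d^{n+1}$ acts on $X_{F_0}$, and $e_m$ is an
eigenvector with the same character as the monomial $m\,x_0\cdots x_n$. These
characters are pairwise distinct (compare \cite{Sh}). Complex conjugation
inverts characters, so $\overline{e_m}\in\C^*e_{\sigma/m}$. For a monomial
$\xi$ of degree $d$, the product $\xi\cdot\sigma/m$ is non-zero in $R(F_0)$ if
and only if $\xi$ divides $m$. Therefore
\begin{equation}\label{divide}
\overline{\theta(\xi)}\,e_m\neq0\quad\Longleftrightarrow\quad
\xi\mbox{ divides }m .
\end{equation}

The group $G$ preserves $L$ and the real structure of $H(F_0)$, hence it
preserves $K(F_0)$. The divisors of $\sigma$ have distinct characters, so
$K(F_0)$ is spanned by some of them. Suppose that one of these, $\xi$, involves
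a variable whose block has size at least two. Say $x_0$ divides $\xi$, and
$x_1$ lies in the same block. Put
$$
\eta=x_0^{d-2}x_1^2\in L .
$$
Both $\xi$ and $\eta$ divide $\sigma$, and they share the factor $x_0$, so
their least common multiple has degree at most $2d-1$. Since $d\geq n+1\geq4$,
\begin{equation}\label{degree}
2d-1\leq 3d-n-1\leq(n+1)(d-2)=\deg\sigma .
\end{equation}
Hence $\sigma$ has a divisor $m$ of degree $3d-n-1$ which is divisible by both
$\xi$ and $\eta$. The monomial $m/\eta$ does not involve $x_0$, so $\xi$ does
not divide it. By (\ref{divide})
$$
\theta(\eta)\,\overline{\theta(\xi)}\,e_{m/\eta}=0,
\qquad\mbox{whereas}\qquad
\overline{\theta(\xi)}\,\theta(\eta)\,e_{m/\eta}
=\overline{\theta(\xi)}\,e_m\neq0 .
$$
This contradicts $\xi\in K(F_0)$.

Finally, among the monomials of degree $d$ in $\nu$ variables exactly the
$\nu^2$ monomials $x_i^{d-1}x_j$ vanish in $R(F_0)$. This leaves $\delta(\nu)$.
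\end{proof}

\begin{proof}[Proof of Theorems \ref{rigid} and \ref{bound}]
The spaces $K(F)$ are the kernels of a continuous, conjugate linear map of
vector bundles on $U$. So $\dim K(F)\leq\delta(\nu)$ in an analytic
neighborhood of $F_0$. Since $F_0\in L$, this neighborhood meets the set $L'$
of Lemma \ref{general}.

Given a deformation of $g$, put for $y=(s,t)\in S\times T$
$$
K_y=\{\xi\in R_d(F_y);\ [\,\overline{\theta(\xi)},\theta_v]=0
\mbox{ for all }v\in T_sS\}.
$$
We have just found a point $y_0=(s_0,t_0)$ with $\dim K_{y_0}\leq\delta(\nu)$.
By semicontinuity again, $\dim K_y\leq\delta(\nu)$ for $y$ near $y_0$. Lemma
\ref{commute} says that $\kappa(T_tT)\subset K_y$. Thus $\kappa|_{T_tT}$ has
rank at most $\delta(\nu)$ on a non-empty analytic open subset of $S\times T$.
This is a Zariski closed condition, so it holds everywhere, and the image of
each $\{s\}\times T$ in $M_{d,n}$ has dimension at most $\delta(\nu)$.

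For $\nu\leq1$ these images are points, and $g$ is rigid.
\end{proof}

\begin{remark}
The theorems hold for all $n\geq3$ and $d\geq4$. Indeed (\ref{degree}) was only
needed to find an integer congruent to $-n-1$ modulo $d$ between $2d-1$ and
$\deg\sigma$. For $n\geq4$ this interval contains at least $3d-8\geq d$
integers.
\end{remark}

\begin{remark}
For $n=2$ and $d\geq4$, Theorem \ref{rigid} is a case of Arakelov's rigidity
theorem for curves \cite{Ar}. It also follows by adding a variable. A
deformation is given by a section $F$ of $S^d(\sE)\otimes\sB$, with $\sB$
invertible. Shrink $S$ so that $\sB$ is trivial on $S\times\{t_0\}$, and replace
$T$ by a ball. Then $c_1(\sB)=0$, so $\sB$ has a holomorphic $d$-th root, and
$F+x_3^d$ defines a family of surfaces to which Lemma \ref{commute} applies.
Now repeat the proof for the blocks $\{x_0,x_1\}$, $\{x_2\}$, $\{x_3\}$,
allowing only classes $\xi$ in the sub-bundle $R_d(F)$ of $R_d(F+x_3^d)$. By
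Lemma \ref{fermat} no such $\xi\neq0$ lies in $K(F_0)$.
\end{remark}

\section{Couplings and deformations of iterated coverings}\label{iterated}

For forms $f$ and $f'$ in disjoint sets of variables one has
\begin{equation}\label{tensor}
R(f+f')=R(f)\otimes R(f').
\end{equation}

\begin{proof}[Proof of Theorem \ref{others}, (a)]
Lemma \ref{general} applies to every dense open subset of $S$. So we may
compute $\varsigma(g)$ at a point with equation $F=f+y_1^d+\cdots+y_\nu^d$ and
with $\kappa(T_sS)=R_d(f)$. Here $f$ has $b=n+1-\nu$ variables. The $k$-th
iterate of the Higgs field on $H^{n-1,0}$ has image
$$
R_{kd}(f)\cdot R_{d-n-1}(F).
$$
By (\ref{tensor}) multiplication with $y_1^{d-n-1}$ is injective on $R(f)$.
Hence this image is non-zero if and only if $R_{kd}(f)\neq0$, that is, if and
only if $kd\leq b(d-2)$. So $\varsigma(g)=b-\lceil 2b/d\rceil$. As $b<d$, this
is $b-1$ for $b\leq[\frac d2]$ and $b-2$ otherwise.
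\end{proof}

\begin{proof}[Proof of Theorem \ref{others}, (b)]
Let $T\subset\C^{d-3}$ be the set of those $t$ for which
$$
p_t(u,z)=u^d+z^d+\sum_{j=2}^{d-2}t_ju^jz^{d-j}
$$
is square free. In the equation $f+y_1^d+\cdots+y_\nu^d$ replace
$y_{2i-1}^d+y_{2i}^d$ by $p_{t^{(i)}}(y_{2i-1},y_{2i})$, for $i=1,\ldots,r$
(compare \cite{VZ2} for quintics). This is a deformation over $S\times T^r$.
At $(s,0)$, with $s$ general, $\kappa$ embeds $T_sS$ in $R_d(f)$, and it sends
the coordinate vectors of $T^r$ to distinct non-zero monomials in the $y_i$.
By (\ref{tensor}) it is injective.
\end{proof}

\begin{remark}
Replacing $y_1^d+\cdots+y_\nu^d$ by an arbitrary smooth form $f'$ in the $y_i$
gives a deformation whose Kodaira-Spencer map has rank
$\dim R_d(f')=\delta(\nu)$ in the new directions. So the bound in Theorem
\ref{bound} is sharp.
\end{remark}

\section{Complex multiplication for quintic threefolds}\label{quintic}

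A polarizable $\Q$-Hodge structure is CM (has complex multiplication) if its
Mumford-Tate group is commutative, and a manifold is CM if its middle
cohomology is. This property passes to direct sums, tensor products, Tate
twists and subquotients. It holds if a finite abelian group acts by
automorphisms of the Hodge structure with one-dimensional complex eigenspaces,
since the Mumford-Tate group preserves each of them. By the character
computation in the proof of Lemma \ref{fermat}, the Fermat quintic curve
$\Sigma$ is CM.

For a square free binary quintic $f$ let $C_f$ be the curve $z^5=f(x_0,x_1)$.
The next lemma makes explicit the usual density of special points in a ball
quotient (compare \cite{dJN}).

\begin{lemma}\label{curves}
The set of $f$ for which $C_f$ is CM is dense in the analytic topology.
\end{lemma}

\begin{proof}
The covering group makes $V=H^1(C_f,\Q)$ a vector space of dimension three over
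$E=\Q(e^{2\pi i/5})$, locally constant in $f$. By Theorem \ref{griffiths} its
eigenspaces in $V_\C$ are
$$
V_j=z^{j-1}R_{3-j}(f)\oplus z^{j-1}R_{8-j}(f),\qquad j=1,\ldots,4,
$$
with $(h^{1,0},h^{0,1})=(3,0)$, $(2,1)$, $(1,2)$ and $(0,3)$. Up to sign, the
differential of the map sending $f$ to the line $V_3^{1,0}\subset V_3$ is the
surjection $\C[x_0,x_1]_5\to R_5(f)$. So this map is open. The projection
$V\to V_3$ has dense image, as $E^3$ is dense in $\C^3$. Hence for a dense set
of $f$ there is an $e\in V$ whose component $e_3$ spans $V_3^{1,0}$.

Then $e_1$, $e_2=\overline{e_3}$, $e_3$ and $e_4$ are all of pure type, so $Ee$
is a sub-Hodge structure. In its orthogonal complement each eigenspace has a
single Hodge type, so every $E$-line there is a sub-Hodge structure. Thus $V$
is a sum of three sub-Hodge structures with one-dimensional eigenspaces.
\end{proof}

\begin{lemma}\label{threefolds}
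If $C_{f_1}$ and $C_{f_2}$ are CM, then so is
$$X=\{f_1(x_0,x_1)+f_2(x_2,x_3)+x_4^5=0\}.$$
\end{lemma}

\begin{proof}
We use a variant of the inductive construction of Shioda and Katsura \cite{SK}.
Let $X^\circ\subset X$ be given by $f_1f_2\neq0$, let
$C_i^\circ=\{f_i=1\}\subset\C^2$ be the affine part of $C_{f_i}$, and let
$\Sigma^\circ$ be the set of $(a:b:c)\in\Sigma$ with $ab\neq0$. The morphism
$$
C_1^\circ\times C_2^\circ\times\Sigma^\circ\longrightarrow X^\circ,\qquad
(p,q,(a:b:c))\longmapsto(ap:bq:c),
$$
is finite and \'etale of degree $25$, hence injective on rational cohomology.
So the image of $\rho:H^3(X,\Q)\to H^3(X^\circ,\Q)$ embeds in the part of
weight three of $H^3$ of the product, which is
$$
H^1(C_{f_1},\Q)\otimes H^1(C_{f_2},\Q)\otimes H^1(\Sigma,\Q).
$$
By \cite{De}, 8.2.8, the kernel of $\rho$ is the image of the Gysin map from
$H^1(D,\Q)(-1)$, where $D$ is a desingularization of $X\setminus X^\circ$. The
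components of $X\setminus X^\circ$ are cones over $C_{f_1}$ or $C_{f_2}$, so
one can take for $D$ a disjoint union of ruled surfaces over these curves.
Hence the kernel and the image of $\rho$ are CM. Being polarizable,
$H^3(X,\Q)$ is isomorphic to their direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}, (c)]
One has $M=M_L$ for blocks of sizes $2$, $2$ and $1$. So Theorem \ref{bound}
gives the rigidity, and Lemmas \ref{curves} and \ref{threefolds} give the
density.

For the finiteness we use a theorem of Luna \cite{Lu}: if a reductive group $G$
acts on an affine variety $U$, and if $\Gamma\subset G$ is a reductive subgroup
with normalizer $N$, then $U^\Gamma/\!/N\to U/\!/G$ is finite. Take $G=\Gl_5$,
and let $\Gamma=\mu_5^3$ act by a scalar on each block. Then
$U^\Gamma=L\cap U$. The centralizer $Z=\Gl_2\times\Gl_2\times\Gl_1$ of $\Gamma$
has finite index in $N$, and $U^\Gamma/\!/Z=M_{5,1}\times M_{5,1}$.
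\end{proof}

\end{document}
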